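\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Prb}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\Mout}{M_{\mathrm{out}}}

\title{Half-Optimality of Induced Matchings in Random Graphs:\\
A Proof Without Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dhawan, K{\i}z{\i}lda\u{g}, Maitra, Mao, and Wee proved that online algorithms and low-degree polynomials find induced matchings of half the optimal size in random graphs, and no larger ones. We give a short, self-contained proof of all four parts of their result.

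The main change is in the low-degree lower bound. We view the input as a random induced subgraph of one larger random graph and replace a single vertex. A union bound assigns a small vertex set to each cluster of solutions. The replaced vertex is then too likely to lie in this set before the replacement, and too unlikely afterwards. No sequence of correlated instances is needed. The argument reaches degree $cn$ and a constant failure probability. We also shorten the low-degree construction and reduce its failure probability from $\exp(-cn^{1/3})$ to $\exp(-cn)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The greedy algorithm finds an independent set of about half the maximum size in a random graph~\cite{GM75}, and Karp asked whether an efficient algorithm can do better~\cite{Kar76}. Local, low-degree, and online algorithms cannot~\cite{RV17,Wei21,GKW25}. Dhawan, K{\i}z{\i}lda\u{g}, Maitra, Mao, and Wee~\cite{DKMMW26} recently found the same factor of two for \emph{induced matchings}, the edge sets of $1$-regular induced subgraphs. Put
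\[
 L=\frac{\log(np)}{-\log(1-p)},\qquad\text{and, when $p=d/n$,}\qquad \Phi=\frac{n\log d}{d}.
\]
For $p\le0.99$ and $np\to\infty$, a largest induced matching of $G(n,p)$ has $(1+o(1))L$ edges with high probability (whp)~\cite{CDKS21}. For fixed $d>1$ we have $L/\Phi\to1$.

Most of the work in~\cite{DKMMW26} goes into the two low-degree theorems. The lower bound tracks an algorithm through $\Theta(n^2)$ correlated graphs, on an event that may be very rare. The construction relies on an imported concentration theorem for local statistics. We show that neither is necessary.

\subsection{Overview of contributions}

\begin{theorem}[Informal, see Theorems~\ref{thm:greedy} and~\ref{thm:online}]
For $C/n\le p\le1-\kappa$, an online greedy algorithm reaches $(1/2-\eps)L$ edges whp, and whp any given online algorithm ends with at most $(1/2+\eps)L$ edges.
\end{theorem}

\begin{theorem}[Informal, see Theorems~\ref{thm:positive} and~\ref{thm:hard}]
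For $p=d/n$ with $d$ large, a polynomial of constant degree reaches $(1/2-\eps)\Phi$ edges with probability $1-e^{-cn}$. Every normalized polynomial of degree at most $cn$ misses $(1/2+\eps)\Phi$ edges with probability at least $c$.
\end{theorem}

The formal online statements are those of~\cite{DKMMW26}. The formal low-degree statements are stronger than those of~\cite{DKMMW26} and imply them. We use only elementary probability, and no result of an earlier paper.

\subsection{Proof techniques}

\paragraph{Online bounds}
Here we keep the ideas of~\cite{DKMMW26} and remove computations. For Greedy, we show that every vertex set whose closed neighborhood meets all edges is large. This version of their maximality principle does not mention matchings, so no pairings are counted. For the barrier, once the matching is a little larger than $L/2$, the number of later vertices that could extend it has a binomial tail.

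\paragraph{Low-degree achievability}
As in~\cite{DKMMW26}, we run greedy on the edges in a bounded number of color rounds and truncate the resulting multilinear polynomial. Our colors are deterministic, and we let the rounding step remove conflicts within a color. All errors then lie in one set of bad edges. Its expected size is bounded by counting paths, and adding an edge changes its size by a bounded amount. Random colors, branching processes, seed fixing, and the imported concentration theorem all drop out.

\paragraph{Low-degree lower bound}
Take $K$ copies of each of the $n$ vertices, and put a random graph $\Gamma$ of density $d/n$ on these $Kn$ vertices. Choosing one copy of each vertex at random gives a set $X$ that induces a $G(n,d/n)$. Thus all solutions to all these instances lie in the single graph $\Gamma$. We group them into clusters, and show that each cluster has a \emph{container}: a set of $O_\eps(\Phi)$ vertices that meets each of its solutions in at least $\Phi$ vertices.

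Now replace a random vertex $v\in X$ by a random copy of itself, obtaining $X'$. A low-degree polynomial barely moves, so its outputs on $X$ and $X'$ usually have the same container. But $v$ is uniform on $X$, so it lies in the container for $X$ with probability at least about $\Phi/n$. And $v$ is independent of $X'$, so it lies in the container for $X'$ with probability $O_\eps(\Phi)/(Kn)$. For large $K$ these statements conflict.

The union bound behind the containers is a one-graph version of Wein's~\cite[Proposition~2.3]{Wei21}, applied to endpoint sets as in~\cite{DKMMW26}. To our knowledge, the passage to $\Gamma$ and the one-step comparison are new. They replace the interpolation path, the stopping times along it, and the lower bound on the probability that the whole path is stable. The proof also needs no bound on the maximum induced matching, no separate estimate for fully resampled graphs, and no seed fixing.

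\subsection{Prior work}

\paragraph{Induced matchings}
The models and thresholds below are due to~\cite{DKMMW26}, which also surveys the literature. For constant $p$, El Maftouhi~\cite{ElM95} had shown that all maximal induced matchings are at least half-optimal.

\paragraph{Algorithmic gaps for independent sets}
The overlap gap method of Gamarnik and Sudan~\cite{GS17} was sharpened for local algorithms by Rahman and Vir\'ag~\cite{RV17}. It was extended to low-degree polynomials by Gamarnik, Jagannath, and Wein~\cite{GJW20} and by Wein~\cite{Wei21}. The last two papers also developed the truncation of local rules and the use of total influence, both of which we use. Huang and Sellke~\cite{HS25} proved that degree $o(n)$ gives success probability $o(1)$ for independent sets, again with a long chain of correlated instances. We do not prove a vanishing success probability here.

\paragraph{Clusters and single perturbations}
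Our comparison resembles the bottleneck arguments for the Metropolis process of Jerrum~\cite{Jer92} and of Coja-Oghlan and Efthymiou~\cite{CE15}, except that our random step changes the instance. Gong, Huang, Li, and Sellke~\cite{GHLS26} use a single perturbation, with a different mechanism, to obstruct stable algorithms for isolated perceptron solutions.

\subsection{Organization}
Section~\ref{sec:models} gives the definitions and theorems. Section~\ref{sec:online} treats online algorithms, Section~\ref{sec:positive} constructs the polynomial, and Section~\ref{sec:hard} proves low-degree hardness. Section~\ref{sec:hard} does not depend on Sections~\ref{sec:online} and~\ref{sec:positive}.

\section{Models and results}\label{sec:models}

The input is $G\sim G(n,p)$ on $[n]$. We write $V(M)$ for the set of endpoints of an edge set $M$. Definitions and theorems in this section are numbered like their counterparts in~\cite{DKMMW26}.

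\subsection{Online achievability}

Greedy keeps a matching $M$ and a buffer of vertices, both empty at first. It processes $t=1,\dots,n$ as follows.
\begin{itemize}
\item If $t$ has a neighbor in $V(M)$, discard $t$.
\item Otherwise, if $t$ has a neighbor in the buffer, match $t$ to any such neighbor and delete all neighbors of $t$ from the buffer.
\item Otherwise, put $t$ in the buffer.
\end{itemize}
The buffer is always independent and has no edge to $V(M)$. Hence the final matching $M_n$ is induced.

\begin{theorem}\label{thm:greedy}
For $\kappa\in(0,1)$ and $\eps\in(0,1/2)$ there is $C>0$ such that, for all large $n$ and all $C/n\le p\le1-\kappa$,
\[
 \Prb\bigl[|M_n|\ge(1/2-\eps)L\bigr]\ge1-\exp(-n^\eps).
\]
\end{theorem}

\subsection{Online barrier}

\begin{definition}
An \emph{online algorithm} starts with $M_0=\emptyset$. In round $t$ it either stops or picks an uninspected vertex $x_t$ and learns the adjacencies between $x_t$ and the vertices inspected earlier. It then forms $M_t$ by adding to $M_{t-1}$ at most one edge from $x_t$ to an earlier vertex, subject to $M_t$ being an induced matching. Its choices are arbitrary functions of what it has seen and of a seed independent of $G$. Its last matching is $\Mout$.
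\end{definition}

\begin{theorem}\label{thm:online}
For $\kappa\in(0,1)$ and $\eps>0$ there is $C>0$ such that, for all large $n$, all $C/n\le p\le1-\kappa$, and every online algorithm,
\[
 \Prb\bigl[|\Mout|>(1/2+\eps)L\bigr]\le\exp\Bigl(-\frac{\eps^2}{2}L\log(np)\Bigr).
\]
\end{theorem}

\subsection{Low-degree achievability}

Now let $p=d/n$ with $d$ fixed, and let $m=\binom n2$. A \emph{polynomial of degree at most $D$} is a vector $f=(f_e)$, indexed by the $m$ pairs in $[n]$, of polynomials of degree at most $D$ in the edge indicators $G_a$. It is \emph{random} if its coefficients depend on a seed independent of $G$.

\begin{definition}
Two distinct edges of $G$ \emph{conflict} if they meet or are joined by an edge of $G$. Let $A$ consist of the edges $e$ of $G$ with $f_e(G)\ge1$, and let $\tilde A$ consist of the members of $A$ that conflict with no member of $A$. Let $B$ consist of all pairs $e$ with $1/2<f_e(G)<1$. The output $\cM_f^\eta(G)$ is the induced matching $\tilde A$ if $|A\setminus\tilde A|+|B|\le\eta m$, and is empty otherwise.
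\end{definition}

\begin{definition}
For $k,\eta>0$, $\delta\in[0,1]$, and $\gamma\ge1$, we call $f$ a \emph{$(k,\delta,\gamma,\eta)$-optimizer} if
\[
 \E\|f(G)\|^2\le\gamma k\qquad\text{and}\qquad\Prb\bigl[|\cM_f^\eta(G)|\ge k\bigr]\ge1-\delta,
\]
where both the graph and the seed are random.
\end{definition}

\begin{theorem}\label{thm:positive}
For $\eps\in(0,1/2)$ and every large fixed $d$ there are constants $D,\gamma\ge1$ and $c>0$ such that, for all large $n$, some deterministic polynomial of degree at most $D$ is a
\[
 \Bigl((1/2-\eps)\Phi,\ e^{-cn},\ \gamma,\ \frac{\eps\Phi}{128m}\Bigr)\text{-optimizer}.
\]
\end{theorem}

The statement in~\cite{DKMMW26} has $\exp(-cn^{1/3})$ in place of $e^{-cn}$.

\subsection{Low-degree barrier}

\begin{theorem}\label{thm:hard}
For $\eps>0$, every large fixed $d$, and all large $n$, the following holds. If $k=(1/2+\eps)\Phi$ and
\[
 \gamma D\le\frac{\eps\Phi}{512(1+\eps)},\qquad\delta\le\frac{\log d}{8d},\qquad\eta\le\frac{\eps\Phi}{64m},
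\]
then no random polynomial of degree at most $D$ is a $(k,\delta,\gamma,\eta)$-optimizer.
\end{theorem}

The statement in~\cite{DKMMW26} has the same $k$ and $\eta$. It assumes $1\le D\le c_1n/(\gamma\log n)$ and $\delta\le\exp(-c_2\gamma D\log n)$ for some $c_1,c_2>0$. With $c_1=c_2=1$ these give $\gamma D\le n/\log n$ and $\delta\le1/n$, so Theorem~\ref{thm:hard} implies it.

\section{Sharp bounds for online algorithms}\label{sec:online}

For $C/n\le p\le1-\kappa$ we have $p\le-\log(1-p)\le p/\kappa$, and therefore
\begin{equation}\label{eq:L}
 \kappa\log C\le pL\le\log(np).
\end{equation}

\subsection{Achievability by the greedy algorithm}

For $S\subseteq[n]$, let $R_S$ be the set of vertices that are neither in $S$ nor adjacent to $S$. Call $S$ \emph{blocking} if $R_S$ is independent.

\begin{proposition}\label{prop:blocking}
Let $\kappa\in(0,1)$ and $\eps\in(0,1/2)$, let $C$ be large in terms of them, and let $C/n\le p\le1-\kappa$. The probability that some blocking set has at most $(1-2\eps)L$ vertices is at most $\exp\bigl(-(np)^{2\eps}/(5p)\bigr)$.
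\end{proposition}

\begin{proof}
Fix $S$ with $|S|\le(1-2\eps)L$. By~\eqref{eq:L} we have $L\le n/2$, so $\rho=|R_S|$ is binomial with mean
\[
 (n-|S|)(1-p)^{|S|}\ge\frac{(np)^{2\eps}}{2p}.
\]
The set $R_S$ depends only on the pairs meeting $S$. Given $R_S$, it is independent with probability at most $\exp(-p\binom\rho2)\le\exp(3/p-\rho)$; for the inequality, note that $p\binom\rho2\ge\rho$ when $\rho>3/p$. A binomial variable satisfies $\E e^{-\rho}\le\exp(-\E\rho/2)$. By~\eqref{eq:L}, the number of sets $S$ is at most $(en/L)^L\le(np)^L\le\exp(\log^2(np)/p)$. The probability in question is thus at most
\[
 \exp\Bigl(\frac{\log^2(np)+3-(np)^{2\eps}/4}{p}\Bigr),
\]
which suffices for large $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
A vertex of $R_{V(M_n)}$ was never discarded or matched, so it entered the buffer. None of its neighbors was matched, so it never left. Hence $V(M_n)$ is blocking. Apply Proposition~\ref{prop:blocking} and note that $(np)^{2\eps}/(5p)\ge n^{2\eps}/5\ge n^\eps$ for large $n$.
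\end{proof}

\subsection{Impossibility above the computational threshold}

\begin{proof}[Proof of Theorem~\ref{thm:online}]
Let $r=\lfloor(1+\eps)L/2\rfloor$ and $s=\lceil\eps L/2\rceil$. Call round $t$ \emph{open} if it takes place, $|M_{t-1}|\ge r$, and $x_t$ has no neighbor in $V(M_{t-1})$. Every round that enlarges a matching of size at least $r$ is open. So $|\Mout|>(1/2+\eps)L$ requires at least $s$ open rounds.

No pair containing $x_t$ is revealed before round $t$. Given the past, the round is therefore open with probability at most
\[
 q=(1-p)^{2r}\le\kappa^{-2}(np)^{-1-\eps}.
\]
Hence there are at least $s$ open rounds with probability at most $\binom nsq^s\le(enq/s)^s$. By~\eqref{eq:L}, for large $C$,
\[
 \frac{enq}{s}\le\frac{2e}{\eps\kappa^2pL}\,(np)^{-\eps}\le(np)^{-\eps}.
\]
Finally, $(np)^{-\eps s}\le\exp(-\eps^2L\log(np)/2)$.
\end{proof}

\section{Low-degree achievability: proof of Theorem~\ref{thm:positive}}\label{sec:positive}

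Fix positive integers $Q$ and $D$, to be chosen later. Give the pair $\{i,j\}$ the color $(i+j)\bmod Q\in\{0,\dots,Q-1\}$. Define $I=I(G)$ one color at a time, in increasing order:
\begin{center}
an edge of $G$ joins $I$ unless it conflicts with an edge of $I$ of smaller color.
\end{center}
Edges of $I$ with the same color are allowed to conflict.

We identify a graph on $[n]$ with its edge set. Let $h_e(G)$ be the indicator of $e\in I(G)$. Our polynomial is the multilinear expansion of $h$, cut off at degree $D$:
\[
 f_e(G)=\sum_{|F|\le D}\alpha_e(F)\prod_{a\in F}G_a,\qquad
 \alpha_e(F)=\sum_{F'\subseteq F}(-1)^{|F\setminus F'|}h_e(F').
\]

For $e\in G$, let $N_r(G,e)$ be the set of edges of $G$ with an endpoint within distance $r$ of an endpoint of $e$. The edges conflicting with $e$ form $N_1(G,e)\setminus\{e\}$. Call $e\in G$ \emph{bad} if $|N_{2Q}(G,e)|>D$ or $e$ conflicts with an edge of its own color, and \emph{good} otherwise. Let $Z$ be the set of bad edges.

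\begin{proposition}\label{prop:truncate}
For every graph $G$ we have $B=\emptyset$, $A\setminus\tilde A\subseteq Z$, and $I\setminus Z\subseteq\tilde A$. Also, $\E\|f(G)\|^2=O_{d,D}(n)$.
\end{proposition}

\begin{proposition}\label{prop:bad}
For $d>1$ and $\theta\in(0,1)$ there are $Q$, $D$, and $c>0$ such that $\Prb[|Z|>2\theta n]\le e^{-cn}$ for all $n\ge\max\{Q,d\}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Choose $Q$ and $D$ by Proposition~\ref{prop:bad} with $\theta=\eps\log d/(256d)$, so that $2\theta n=\eps\Phi/128$. Every edge of $G$ lies in $I$ or conflicts with an edge of $I$, so $V(I)$ is blocking. Apply Proposition~\ref{prop:blocking} with $\eps/4$ in place of $\eps$ and with $\kappa=1/2$. Except with probability $e^{-\Omega(n)}$,
\[
 |I|\ge|V(I)|/2>(1/2-\eps/4)L\ge(1/2-\eps/2)\Phi\qquad\text{and}\qquad|Z|\le\eps\Phi/128.
\]
By Proposition~\ref{prop:truncate}, the output is then $\tilde A$, and $|\tilde A|\ge|I|-|Z|\ge(1/2-\eps)\Phi$. The same proposition gives a constant $\gamma$, since $\Phi$ is a constant multiple of $n$.
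\end{proof}

\subsection{Proof of Proposition~\ref{prop:truncate}: from local to low-degree}

Let $e\in G$ have color $j$. We claim that, for $F\subseteq G$, the value $h_e(F)$ is determined by $F\cap N_{2j}(G,e)$. For $j=0$ it just records whether $e\in F$. For $j\ge1$, the edges $e'$ that conflict with $e$ in $F$ can be read off from $F\cap N_1(G,e)$. Each of them satisfies $N_{2j-2}(G,e')\subseteq N_{2j}(G,e)$, and only those of smaller color matter. The claim follows by induction.

If $F\subseteq G$ contains an edge $a\notin N_{2Q-2}(G,e)$, the terms of $\alpha_e(F)$ therefore cancel in pairs $F'$, $F'\cup\{a\}$. Thus
\begin{equation}\label{eq:support}
 F\subseteq G\ \text{ and }\ \alpha_e(F)\ne0\quad\Longrightarrow\quad F\subseteq N_{2Q-2}(G,e).
\end{equation}
M\"obius inversion gives $h_e(G)=\sum_{F\subseteq G}\alpha_e(F)$. So $f_e(G)=h_e(G)$ whenever $|N_{2Q-2}(G,e)|\le D$.

Let $e$ be good. Then $f$ and $h$ agree at $e$ and at every edge conflicting with $e$, so $A$ and $I$ agree on these edges. If $e\in I$, no conflicting edge is in $I$: its color would differ from that of $e$, and the edge of smaller color would exclude the other. Hence every good edge of $A\cup I$ lies in $\tilde A$, which gives both inclusions. The coefficients of $f$ are integers, so $B=\emptyset$.

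For the norm, suppose $\alpha_e(F)\ne0$. Then $e\in F$, and~\eqref{eq:support} with $G=F$ shows that $F$ is connected. Since $|\alpha_e(F)|\le2^{|F|}$,
\[
 \E f_e(G)^2\le4^D\sum_{F,F'}p^{|F\cup F'|},
\]
where $F$ and $F'$ range over connected sets of at most $D$ edges containing $e$. If $|F\cup F'|=j$, the union has at most $j-1$ vertices outside $e$, so there are $O_D(n^{j-1})$ such pairs. Thus $\E f_e(G)^2=O_{d,D}(1/n)$. Sum over the $m$ pairs $e$. \qed

\subsection{Proof of Proposition~\ref{prop:bad}: there are few bad edges}

Write $r=2Q$. Two conflicting edges are the first and last edges of a path with two or three edges. If they have the same color, the other vertices of the path leave at most $2n/Q$ choices for the last one. The expected number of such directed paths is at most $2(d^2+d^3)n/Q$.

Similarly, if $e'\in N_r(G,e)$, then $e$ and $e'$ are the first and last edges of a path with at most $r+2$ edges. The expected number of directed paths with $j$ edges is at most $nd^j$, so $\E\sum_{e\in G}|N_r(G,e)|\le(r+2)d^{r+2}n$. Choosing first $Q$ and then $D$ large, we get
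\[
 \E|Z|\le\frac{4d^3n}{Q}+\frac{(r+2)d^{r+2}n}{D}\le\theta n.
\]

Now add an edge $a$ to $G$. Bad edges stay bad. A good edge $e$ can turn bad only if an endpoint of $a$ is within distance $r$ of $e$ in $G$. All vertices within that distance of $e$ have degree at most $D$ in $G$, because $e$ is good. So $e$ is the last edge of a path that starts at an endpoint of $a$, has at most $r+1$ edges, and uses only vertices of degree at most $D$. Hence $|Z|$ changes by at most $\Lambda=1+2(r+1)D^{r+1}$.

We finish with the standard martingale estimate (compare~\cite{McD98}). Expose the $m$ indicators one at a time. The increments of the Doob martingale of $|Z|$ have the form $z_a(G_a-p)$, where $z_a$ is determined by the past and $|z_a|\le\Lambda$. Since $e^y\le1+y+y^2$ for $|y|\le1$, for $0<\lambda\le1/\Lambda$ we obtain
\[
 \E e^{\lambda(|Z|-\E|Z|)}\le(1+\lambda^2\Lambda^2p)^m\le e^{\lambda^2\Lambda^2dn}.
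\]
Markov's inequality with $\lambda=\theta/(2\Lambda^2d)$ gives $\Prb[|Z|>2\theta n]\le\exp(-\theta^2n/(4\Lambda^2d))$. \qed

\section{Low-degree hardness: proof of Theorem~\ref{thm:hard}}\label{sec:hard}

Fix $\eps>0$, and put
\[
 t=\lceil(1+\eps)\Phi\rceil,\qquad u=\lceil\eps\Phi/2\rceil,\qquad s=t+u.
\]
Let $K$ be a positive integer. Let $\Gamma$ be a random graph on $V=[n]\times[K]$ in which each pair is an edge independently with probability $p=d/n$.

\subsection{Clusters and containers}

Call $S\subseteq V$ \emph{sparse} if $\Gamma[S]$ has maximum degree at most $1$. Join two sparse sets of size $s$ when they share $s-1$ vertices, and call the components of the resulting graph \emph{clusters}.

\begin{proposition}\label{prop:container}
There is $\beta=\beta(\eps)$ such that, for every fixed $K$ and every fixed $d\ge d_0(\eps,K)$, the following holds whp. Each cluster $\cC$ has a \emph{container}, meaning a set $W\subseteq V$ with
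\[
 |W|\le\beta\Phi\qquad\text{and}\qquad|S\cap W|>t\quad\text{for all }S\in\cC.
\]
\end{proposition}

\begin{proof}
Let $\sigma=4+2/\eps$, $\ell=\lceil8\sigma/\eps\rceil$, and $\beta=(\sigma+\ell)\eps$. For large $n$ we have $s\le\sigma u$ and $s+\ell u\le\beta\Phi$.

Suppose a cluster $\cC$ has no container, and pick $W_0\in\cC$. For $j=1,\dots,\ell$ we extend a set $W_{j-1}\supseteq W_0$ of size $s+(j-1)u$. It is not a container, so some member of $\cC$ meets it in at most $t$ vertices, whereas $W_0$ meets it in $s$ vertices. Along a path in $\cC$ the size of the intersection changes by at most one per step. Hence some $S\in\cC$ meets $W_{j-1}$ in exactly $t$ vertices. Put
\[
 T_j=S\cap W_{j-1},\qquad\Delta_j=S\setminus W_{j-1},\qquad W_j=W_{j-1}\cup\Delta_j.
\]
Then $|T_j|=t$ and $|\Delta_j|=u$. Since $S$ is sparse,
\begin{equation}\label{eq:ladder}
 \text{each vertex of $\Delta_j$ has at most one neighbor in $T_j$}\qquad(1\le j\le\ell).
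\end{equation}

We take a union bound over $W_0$ and all the sets $T_j,\Delta_j$. For large $d$ we have $eKn/u\le d$. So there are at most $\binom{Kn}{s}\le d^s$ choices of $W_0$ and at most $\binom{Kn}{u}\le d^u$ choices of each $\Delta_j$. Given $W_{j-1}$, there are at most $2^{(\sigma+\ell)u}\le d^{\eps u/4}$ choices of $T_j$, again for large $d$.

Fix all these sets. The $\ell u$ conditions in~\eqref{eq:ladder} concern disjoint sets of pairs, since each pair is tested only at the endpoint that was added later. They are therefore independent. For $d$ large and then $n$ large, each has probability at most
\[
 (1+tp)(1-p)^{t-1}=\bigl(1+(1+\eps)\log d\bigr)d^{-1-\eps}+o(1)\le d^{-1-\eps/2}.
\]
So the probability that some cluster has no container is at most
\[
 d^s\bigl(d^u\cdot d^{\eps u/4}\cdot d^{-(1+\eps/2)u}\bigr)^\ell=d^{\,s-\eps\ell u/4}\le d^{-s}=o(1).\qedhere
\]
\end{proof}

\subsection{Stability of low-degree polynomials}

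The next lemma is the usual bound on total influence~\cite{ODo14}, with vertices in place of edges.

\begin{lemma}\label{lem:influence}
Let $G\sim G(n,p)$, and obtain $G^{(i)}$ from $G$ by resampling all pairs that contain $i$. If $f$ has degree at most $D$, then
\[
 \sum_{i=1}^n\E\|f(G)-f(G^{(i)})\|^2\le4D\,\E\|f(G)\|^2.
\]
\end{lemma}

\begin{proof}
Write $f=\sum_{|F|\le D}\hat f(F)\varphi_F$ in the orthonormal basis $\varphi_F=\prod_{a\in F}(G_a-p)/\sqrt{p(1-p)}$. The expectation of $\varphi_F(G)\varphi_{F'}(G^{(i)})$ is $1$ if $F=F'$ and $i\notin V(F)$, and is $0$ otherwise. So the $i$th summand equals $2\sum_{F:\,i\in V(F)}\|\hat f(F)\|^2$. Now use $|V(F)|\le2D$.
\end{proof}

\subsection{Algorithmic hardness of low-degree polynomials}

Take $K=\lceil4\beta\rceil$, which depends only on $\eps$, and let $d\ge d_0(\eps,K)$. Suppose that $f$ is an optimizer with parameters as in Theorem~\ref{thm:hard}. Draw its seed once, independently of $\Gamma$, and use it for all inputs.

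A \emph{transversal} is a set $X\subseteq V$ with one vertex in each fiber $\{i\}\times[K]$. Labeling the vertices of $\Gamma[X]$ by their fibers gives a graph $G_X$ on $[n]$, with law $G(n,p)$. Call $X$ \emph{successful} if $|\cM_f^\eta(G_X)|\ge k$. In that case the endpoints of the output form a sparse set $U(X)\subseteq X$ of size at least $2k\ge s$. The $s$-element subsets of $U(X)$ are sparse and are connected by exchanges of single vertices. So they all lie in one cluster, which we call $\cC(X)$.

\begin{lemma}\label{lem:same}
Let $X$ and $X'$ be successful transversals that agree outside one fiber $\{i\}\times[K]$. If $\|f(G_X)-f(G_{X'})\|^2\le\eps\Phi/32$ and $n$ is large, then $\cC(X)=\cC(X')$.
\end{lemma}

\begin{proof}
At least $k-1$ edges $e$ of $\cM_f^\eta(G_X)$ avoid $i$. Each is also an edge of $G_{X'}$, and has $f_e(G_X)\ge1$. At most $\eps\Phi/8$ of them have $f_e(G_{X'})\le1/2$, since each of those contributes at least $1/4$ to the squared distance. The others lie in the set $A\cup B$ of $G_{X'}$. As $X'$ is successful, all but $\eta m\le\eps\Phi/64$ of these belong to $\cM_f^\eta(G_{X'})$. Hence
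\[
 |U(X)\cap U(X')|\ge2\Bigl(k-1-\frac{\eps\Phi}{8}-\frac{\eps\Phi}{64}\Bigr)\ge\Bigl(1+\frac{3\eps}{2}\Bigr)\Phi+2\ge s.
\]
Any $s$ common vertices form a member of both clusters.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
When the conclusion of Proposition~\ref{prop:container} holds, fix a container for each cluster by a rule depending only on $\Gamma$. For successful $X$, let $W(X)$ be the container of $\cC(X)$. If $X$ is not successful, or the conclusion of the proposition fails, let $W(X)=\emptyset$.

Independently of $\Gamma$ and the seed, choose a uniform transversal $X$ and a uniform vertex $v\in X$. Obtain $X'$ by replacing $v$ with a uniform vertex of its fiber, possibly $v$ itself. We make three estimates.

First, given $\Gamma$, the seed, and $X$, the vertex $v$ is uniform on $X$. If $W(X)$ is nonempty, it contains more than $t\ge\Phi$ vertices of $X$. Since $\delta\le1/8$,
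\begin{equation}\label{eq:before}
 \Prb[v\in W(X)]\ge(1-\delta-o(1))\frac\Phi n\ge\frac{3\Phi}{4n}.
\end{equation}

Second, given $\Gamma$, the seed, and $X'$, the vertex $v$ is uniform on $V$. Indeed, $X'$ is independent of which fiber was resampled and of the vertex that was removed from it. Thus
\begin{equation}\label{eq:after}
 \Prb[v\in W(X')]\le\frac{\beta\Phi}{Kn}\le\frac{\Phi}{4n}.
\end{equation}

Third, condition on $X$, $X'$, and the fiber $i$ of $v$. Either $X'=X$, or $(G_X,G_{X'})$ has the law of $(G,G^{(i)})$. Since $i$ is uniform on $[n]$, Lemma~\ref{lem:influence}, averaged over the seed, gives $\E\|f(G_X)-f(G_{X'})\|^2\le4D\gamma k/n$. Each of $X$ and $X'$ is unsuccessful with probability at most $\delta$. By Lemma~\ref{lem:same} and Markov's inequality,
\begin{equation}\label{eq:change}
 \Prb[W(X)\ne W(X')]\le2\delta+\frac{128\gamma Dk}{\eps\Phi n}
 \le\frac{\Phi}{4n}+\frac{k}{4(1+\eps)n}<\frac{\Phi}{2n},
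\end{equation}
where we used the hypotheses on $\delta$ and $\gamma D$.

If $v\in W(X)$, then $v\in W(X')$ or $W(X)\ne W(X')$. So~\eqref{eq:after} and~\eqref{eq:change} give $\Prb[v\in W(X)]<3\Phi/(4n)$, contradicting~\eqref{eq:before}.
\end{proof}

\section*{AI methodology statement}
An AI system developed the proofs and wrote this paper, starting from~\cite{DKMMW26}. The paper has not been refereed or formally verified.

\end{document}
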